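\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand \R {\mathbb{R}}
\newcommand \C {\mathbb{C}}
\newcommand \N {\mathbb{N}}
\newcommand \Ob {\mathcal{O}}
\newcommand \eps {\epsilon}
\newcommand \bg {\mathbf{g}}
\DeclareMathOperator \Tr {Tr}
\DeclareMathOperator \spec {spec}
\DeclareMathOperator \fp {f.p.}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\title[Spectral uniqueness for perturbed oscillators]
{Spectral uniqueness for compactly supported perturbations of the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a potential on $\R^n$ which agrees with a nonresonant harmonic oscillator outside a compact set is determined up to isometry by its exact semiclassical spectrum, among all potentials that are harmonic at infinity. The perturbation need not be symmetric, analytic, generic or small. For $n\geq 2$ we also determine a Dirichlet obstacle placed in the oscillator. The proof rests on an algebraic independence theorem for the Taylor coefficients of the oscillator's Green function.
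\end{abstract}
\maketitle

\section{Introduction}
We consider the semiclassical Schr\"odinger operator
\[
P_V=-h^2\Delta+V(x),\qquad x\in\R^n,\quad h>0,
\]
for potentials which are \emph{harmonic at infinity}. By this we mean that $V$ is real, measurable, locally bounded and independent of $h$, and that outside a compact set it is a quadratic polynomial with positive definite Hessian. In suitable Euclidean coordinates
\begin{equation}\label{normal}
V=V_0+c+v,\qquad V_0(x)=\sum_{i=1}^n\omega_i^2x_i^2,\qquad 0<\omega_1\leq\dots\leq\omega_n,
\end{equation}
where $c$ is a constant and $v$ is bounded with compact support. We call $V$ \emph{nonresonant} if the frequencies $\omega_i$ are linearly independent over $\mathbb Q$. We write $\spec(P_V)$ for the sequence $\lambda_1\leq\lambda_2\leq\cdots$ of eigenvalues, repeated according to multiplicity. Our main result is:

\begin{thm}\label{potentials}
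Let $V$ and $\tilde V$ be harmonic at infinity, with $V$ nonresonant. If $\spec(P_V)=\spec(P_{\tilde V})$ for all $h$ in some open interval, then $\tilde V=V\circ\Phi$ almost everywhere for an isometry $\Phi$ of $\R^n$.
\end{thm}

The perturbation $v$ is arbitrary, so $V$ may have any number of wells and any classical dynamics on a given compact set. The method also determines domains. By an \emph{obstacle} we mean a compact set, possibly empty, which is the closure of its interior and has connected complement. Let $\mathcal G=\{\pm1\}^n$ act on $\R^n$ by changing the signs of the coordinates.

\begin{thm}\label{obstacles}
Let $n\geq2$ and let $V_0$ be nonresonant. Let $\Ob,\tilde\Ob$ be obstacles and let $v,\tilde v$ be real, bounded and compactly supported. Suppose that the Dirichlet realizations of $P_{V_0+v}$ on $\R^n\setminus\Ob$ and of $P_{V_0+\tilde v}$ on $\R^n\setminus\tilde\Ob$ have the same spectrum for all $h$ in some open interval. Then $\tilde\Ob=\gamma\Ob$ for some $\gamma\in\mathcal G$.
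\end{thm}

Whether the semiclassical spectrum determines the potential is the analogue for Schr\"odinger operators of Kac's question about drums. It is usually studied through expansions as $h\to0$, and these can lose information. Colin de Verdi\`ere \cite{c} found non-congruent wells on the line whose spectra agree to all orders in $h$. Guillemin and Hezari \cite{gh} showed that a pair of this kind, made of compactly supported perturbations of $x^2$, is nevertheless distinguished by the exact eigenvalues. Their model was the theorem of Fulling and Kuchment \cite{fk} on Penrose--Lifshits domains. West \cite{west} later proved exponential lower bounds on the eigenvalue differences for a similar pair. These papers separate particular potentials. Theorem \ref{potentials} separates every non-congruent pair in their class, and does so in every dimension.

For $n\geq2$, the published uniqueness theorems on $\R^n$ that we know of all assume a symmetry. Guillemin and Uribe \cite{gu} treat analytic wells with nonresonant frequencies which are even in every variable, and Hezari \cite{h09} relaxes the evenness in one variable. For planar wells, Wang \cite{wang} and Wei \cite{wei} need only one reflection. Wang prescribes part of the Taylor series, while Wei obtains generic analytic wells. Guillemin, Uribe and Wang \cite{guw} recover generic even analytic perturbations of the planar isotropic oscillator. Without analyticity, Datchev, Hezari and Ventura \cite{dhv} determine radial potentials. Theorem \ref{potentials} dispenses with symmetry, analyticity and genericity of the perturbation. It does not contain these results, since it uses exact eigenvalues and prescribes the behavior at infinity.

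Our proof continues the spectrum analytically to the opposite limit $h\to\infty$, where the perturbation shrinks to a point. The spectrum is then encoded in one determinant, which couples the unknown perturbation to the Green function of the oscillator. The Green function enters through countably many functions of the energy, and we show that these are algebraically independent. They can therefore be changed at will, and the one determinant yields all the principal minors of a scattering matrix. The minors determine the matrix up to signs, and the signs turn out to come from reflections.

Several tools are borrowed. Eigenvalue asymptotics for shrinking perturbations go back to Ozawa \cite{oz} and others. Our trace identity is a gluing formula in the spirit of \cite{bfk}. The independence proof uses a special case of \'Ecalle's alien derivations \cite{ec,ms}, which we derive by hand. The fact about principal minors is classical \cite{es}. The last steps adapt Calder\'on's linearization \cite{cal} and Ikehata's probe method \cite{ik}.

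\subsection{Remarks} We add some comments on the hypotheses and on what remains open.
\begin{itemize}
\item The interval of values of $h$ can be replaced by a sequence $h_k\to0$ of distinct numbers with $\sum h_k^2=\infty$, or by any sequence $h_k\to\infty$. See Remark \ref{sequences}.
\item For $n=1$ and a given $V_0$, one value of $h$ suffices, by an elementary argument which may well be known (Lemma \ref{oneD}). This fails without compact support \cite{mt}. We do not know whether one value of $h$ suffices when $n\geq2$.
\item Our method does not cover resonant frequencies, such as the isotropic oscillator with $n\geq 2$, or competitors which are not harmonic at infinity. In Theorem \ref{obstacles} we do not recover $v$ when $\Ob\neq\emptyset$.
\end{itemize}

\section{Proof of the Theorems}\label{proofs}
We treat potentials and obstacles together, and assume that $n\geq2$ and $V_0$ is nonresonant unless we say otherwise. Put $z=h^{-2}$ and let
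\[
L=-\Delta+z(V_0+v)
\]
be the Dirichlet operator on $\R^n\setminus\Ob$. Functions on this set are extended by zero. A tilde marks objects attached to $(\tilde\Ob,\tilde v)$, and a subscript $0$ marks those attached to $\Ob=\emptyset$, $v=0$. Brackets $\langle\cdot,\cdot\rangle$ are bilinear, and $\N=\{0,1,2,\dots\}$.

For any potential which is harmonic at infinity, the Feynman--Kac formula shows that $\Tr e^{-t(-\Delta+zV)}$, with or without an obstacle, is the Laplace transform in $z$ of a positive measure. It is therefore holomorphic in $\operatorname{Re}z>0$. So in both theorems the spectra agree for every $h>0$.

Fix an open ball $B$, centered at $0$, containing both obstacles and the supports of $v,\tilde v$. Put $\Sigma=\partial B$. The Dirichlet inverse $E$ of $L-\lambda$ on $B\setminus\Ob$ is holomorphic for $(z,\lambda)$ in a polydisc $\mathcal P\subset\C^2$ about the origin, which we choose to serve for $\tilde E$ and $E_0$ as well. Given $f$ on $\Sigma$, let $u$ solve $(L-\lambda)u=0$ in $B\setminus\Ob$, with $u=f$ on $\Sigma$ and the Dirichlet condition on $\Ob$. Define the difference of Dirichlet-to-Neumann maps
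\[
Q(z,\lambda)f=\partial_\nu(u-u_0)|_\Sigma .
\]
If $\chi\in C_0^\infty(B)$ equals $1$ near $\Ob\cup\operatorname{supp}v$, then $u-u_0=-\chi u_0+E[L_0,\chi]u_0$. By elliptic regularity, $f\mapsto u-u_0$ is bounded from every $H^{-k}(\Sigma)$ to $L^2(B)$, and $Q$ has a smooth kernel. Thus $Q$ is a holomorphic family on $\mathcal P$ of symmetric trace class operators on $L^2(\Sigma)$.

For $\sigma\in\{0,1\}^n$, which we also regard as an element of $\mathbb Z_2^n$, let $f_\sigma$ be the part of $f$ which satisfies $f_\sigma(\gamma x)=\gamma^\sigma f_\sigma(x)$ for all $\gamma\in\mathcal G$. A choice of signs $s=(s_\sigma)$ defines a symmetric involution
\[
J_sf=\sum_\sigma s_\sigma f_\sigma=\sum_{\gamma\in\mathcal G}c_\gamma\, f\circ\gamma,\qquad c_\gamma=2^{-n}\sum_\sigma s_\sigma\gamma^\sigma .
\]
We show in Lemma \ref{signs} below that if $L$ and $\tilde L$ are isospectral for all $z>0$, then for some $s$
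\begin{equation}\label{key}
\tilde Q(z,\lambda)=J_sQ(z,\lambda)J_s,\qquad (z,\lambda)\in\mathcal P.
\end{equation}

\begin{proof}[Proof of Theorem \ref{potentials}]
Let $n\geq 1$, and write $V$ and $\tilde V$ in the form \eqref{normal}, each in its own coordinates. With $\eps=h^{-1/2}$, the substitution $y=\eps x$ turns $h^{-1}P_V$ into
\[
H_0+\eps^2c+\eps^2v(y/\eps),\qquad H_0=-\Delta+V_0(y).
\]
As $h\to\infty$, $\lambda_j/h$ tends to the $j$-th eigenvalue of $H_0$. These limits determine $\Tr e^{-tH_0}=\prod_i(2\sinh\omega_it)^{-1}$, and hence the frequencies. First order perturbation theory gives $\lambda_1=h\sum\omega_i+c+o(1)$. So the two potentials have the same $V_0$ and the same $c$, and we may take $c=0$. For $n=1$ the theorem now follows from Lemma \ref{oneD} after rescaling.

Let $n\geq2$ and $\Ob=\tilde\Ob=\emptyset$. Green's identity gives $\langle Qf,f'\rangle=z\int v\,u\,u_0'$, where $u_0'$ is the unperturbed solution with boundary value $f'$. Differentiating \eqref{key} at $z=0$, we get
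\[
\int\tilde v\,u\,u'=\int v\,(J_su)(J_su')
\]
for all solutions $u,u'$ of $-\Delta u=\lambda u$ with $\lambda$ small. Put $\mathrm{cs}_0=\cos$ and $\mathrm{cs}_1=\sin$. For small $k\in\R^n$ take $u=\prod_i\mathrm{cs}_{\sigma_i}(k_ix_i)$ and $u'=\prod_i\mathrm{cs}_{\sigma'_i}(k_ix_i)$. Then $F=\tilde v-s_\sigma s_{\sigma'}v$ satisfies
\[
\int F(x)\prod_i\mathrm{cs}_{\sigma_i}(k_ix_i)\,\mathrm{cs}_{\sigma_i'}(k_ix_i)\,dx=0 .
\]
In the Taylor series of $\mathrm{cs}_{\sigma_i}\mathrm{cs}_{\sigma_i'}$, every power $\sigma_i+\sigma_i'+2j$ with $j\in\N$ has a nonzero coefficient. Expanding in $k$ gives $\int F\,x^{\sigma}x^{\sigma'}x^{2\beta}\,dx=0$ for all $\beta\in\N^n$. If $\tau=\sigma+\sigma'$ in $\mathbb Z_2^n$, the function $x^\sigma x^{\sigma'}F_\tau$ is even in each variable, compactly supported, and has no nonzero moments. So it vanishes, and
\[
\tilde v_\tau=s_\sigma s_{\sigma+\tau}\,v_\tau\qquad\text{for all }\sigma,\tau\in\mathbb Z_2^n .
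\]
The $\tau$ for which $s_\sigma s_{\sigma+\tau}$ is independent of $\sigma$ form a subgroup, on which this quantity is a character. The subgroup contains every $\tau$ with $v_\tau\neq0$. Extend the character to $\mathbb Z_2^n$, where it has the form $\tau\mapsto\gamma^\tau$ with $\gamma\in\mathcal G$. Then $\tilde v=v\circ\gamma$, and $V_0=V_0\circ\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstacles}]
We use \eqref{key} at $z=\lambda=0$, where the potentials play no role. Let $u$ be a real harmonic polynomial, and let $u^\sharp$ be the solution in $B\setminus\Ob$ with the same values on $\Sigma$. Since $u-u^\sharp\in H^1_0(B)$,
\begin{equation}\label{energy}
\langle Qu,u\rangle=\int_B|\nabla u^\sharp|^2-\int_B|\nabla u|^2=\int_B|\nabla(u-u^\sharp)|^2 .
\end{equation}
On $\Ob$ we have $u-u^\sharp=u$. So Poincar\'e's inequality and the mean value property give $|u(p)|^2\leq C_p\langle Qu,u\rangle$ for each interior point $p$ of $\Ob$.

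Next let $K$ be a compact neighborhood of $\Ob$, and let $\chi\in C_0^\infty(B)$ be supported in $K$ and equal to $1$ near $\Ob$. Since $u^\sharp$ minimizes the energy, comparison with $(1-\chi)u$ gives
\[
\langle Qu,u\rangle\leq\int|\nabla(\chi u)|^2=\int|\nabla\chi|^2u^2\leq C_K\sup_K|u|^2 .
\]
Apply the first bound to $\tilde\Ob$ and $J_su$, and the second to $\Ob$ and $u$. By \eqref{key},
\begin{equation}\label{probe}
\Big|\sum_\gamma c_\gamma u(\gamma p)\Big|\leq C_{p,K}\sup_K|u|,\qquad p\in\operatorname{int}\tilde\Ob .
\end{equation}

Choose $\gamma_0$ with $c_{\gamma_0}\neq0$. Let $p\in\operatorname{int}\tilde\Ob$ have no zero coordinate, so that the points $\gamma p$ are distinct, and suppose that $\gamma_0p\notin\Ob$. Join $\gamma_0p$ to infinity by an arc outside $\Ob$. Let $K$ be a compact neighborhood of $\Ob$ which misses the arc, together with the bounded components of its complement. Then $K'=K\cup\mathcal Gp$ has connected complement, and $\gamma_0p$ is an isolated point of $K'$.

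By Walsh's theorem \cite[Chapter 1]{gar}, a function which is harmonic near a compact set with connected complement is a uniform limit on that set of harmonic polynomials. We may therefore let $u$ tend to $1$ at $\gamma_0p$ and to $0$ on the rest of $K'$. This contradicts \eqref{probe}, so $\gamma_0p\in\Ob$. Such points $p$ are dense in $\tilde\Ob$, and hence $\gamma_0\tilde\Ob\subset\Ob$. Exchanging the two obstacles gives $\gamma_0\Ob\subset\tilde\Ob$.
\end{proof}

Two remarks precede the lemmas used above.

\begin{rem}\label{sequences}
After adding a constant we may assume that both potentials are nonnegative. The heat traces are then bounded in $\operatorname{Re}z\geq1$. By the Blaschke condition, they agree everywhere if they agree at distinct points $z_k\to+\infty$ with $\sum1/z_k=\infty$. On the other hand, the proofs use isospectrality only along a sequence $z_k\to0$. This justifies the first remark of the introduction.
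\end{rem}

\begin{rem}
The limit $h\to0$ could not play the same role for individual eigenvalues. If $v\geq0$ is supported away from the origin, each fixed eigenvalue of $P_{V_0+v}$ has the same expansion as $h\to0$ as the corresponding eigenvalue of $P_{V_0}$.
\end{rem}

Let $R=(L-\lambda)^{-1}$, and let $S$ be the operator on $L^2(\Sigma)$ whose kernel is the restriction of the kernel of $R_0$. Our first lemma expresses the spectrum through $S$ and $Q$.

\begin{lem}\label{trace}
Let $(z,\lambda)\in\mathcal P$ with $z>0$ and $\lambda<-z\|v\|_\infty$, and put $m=n+1$. Then $d=\det(1+SQ)$ is not zero, and
\[
\partial_\lambda^m\log d=-(m-1)!\,\Tr\big(R^m-R_0^m-E^m+E_0^m\big).
\]
\end{lem}
\begin{proof}
The quadratic form $q$ of $L-\lambda$ is coercive. Let $\Pi f$ be the element of the form domain which equals $f$ on $\Sigma$ and solves $(L-\lambda)u=0$ on both sides of $\Sigma$. Define the isomorphism $N:H^{1/2}(\Sigma)\to H^{-1/2}(\Sigma)$ by $\langle Nf,f'\rangle=q(\Pi f,\Pi f')$. With a dot for $\partial_\lambda$, we have
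\[
N-N_0=Q,\qquad N_0^{-1}=S,\qquad \dot N=-\Pi^t\Pi .
\]
In particular $1+SQ=SN$ is invertible.

The range of $\Pi$ is the $q$-orthogonal complement of the functions which vanish on $\Sigma$. This gives Krein's formula $R=E+E_{\rm ext}+\Pi N^{-1}\Pi^t$, where $E_{\rm ext}$ is the Dirichlet resolvent of $L_0$ outside $B$. With $\Theta=\Pi-\Pi_0$, and using $N^{-1}-S=-SQN^{-1}$, we get
\[
X:=R-R_0-E+E_0=\Theta N^{-1}\Pi^t+\Pi_0N^{-1}\Theta^t-\Pi_0SQN^{-1}\Pi_0^t .
\]
Since $\Theta$ and $Q$ are bounded on every $H^{-k}(\Sigma)$, with values in $L^2(B)$ and $C^\infty(\Sigma)$ respectively, each term on the right is a holomorphic function of $\lambda$ with trace class values. Now $\Pi^t\Theta+\Theta^t\Pi_0=-\dot Q$ and $\dot S=S\Pi_0^t\Pi_0S$. By cyclicity of the trace,
\[
-\Tr X=\Tr(N^{-1}\dot Q)+\Tr(N^{-1}\Pi_0^t\Pi_0SQ)=\Tr\big((1+SQ)^{-1}(S\dot Q+\dot SQ)\big)=\partial_\lambda\log d .
\]
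Differentiate $m-1$ times. The four $m$-th powers are separately of trace class, because by the min-max principle the $j$-th eigenvalues grow at least like $j^{1/n}$.
\end{proof}

We now describe $S$ for small $z$. Put $z=\eps^4$ and $\lambda=\eps^2\mu$. If $G(y,y';\mu)$ is the kernel of $(H_0-\mu)^{-1}$, then $S$ has kernel $\eps^{n-2}G(\eps x,\eps x';\mu)$.

For $\sigma\in\{0,1\}^n$ and $a\in\R^n$, let $u_\sigma(y;a)$ be the product over $i$ of the solutions of
\[
-u''+\omega_i^2y_i^2u=a_iu,\qquad u=y_i^{\sigma_i}+O(y_i^{\sigma_i+2}).
\]
This is an entire function of $y$ and $a$, and its Taylor coefficients in $y$ are polynomials in $a$. When $a$ lies on the hyperplane $\mathcal H_\mu=\{a_1+\dots+a_n=\mu\}$, the function $U_{\sigma,a}(x)=u_\sigma(\eps x;a)$ solves $(L_0-\lambda)U=0$. We call it a \emph{separated solution}. Eliminating $a_n$, we can write
\begin{equation}\label{W}
u_\sigma(y;a)u_\sigma(y';a)=\sum_{\beta\in\N^{n-1}}a^\beta\,W_{\sigma\beta}(y,y';\mu),\qquad a\in\mathcal H_\mu,
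\end{equation}
where $a^\beta=a_1^{\beta_1}\cdots a_{n-1}^{\beta_{n-1}}$. Each $W_{\sigma\beta}$ is a formal power series in $(y,y')$ with coefficients polynomial in $\mu$, and each monomial in $(y,y')$ occurs for only finitely many $\beta$.

In \S\ref{Green} we construct functions $g_{\sigma\beta}(\mu)$, holomorphic in $\operatorname{Re}\mu<\sum\omega_i$, with the following two properties.

\medskip
\noindent\textbf{(G1)} We have
\begin{equation}\label{S}
S=S'(\eps,\mu)+S''(\eps,\mu)\log\eps+\eps^{n-2}G_{\rm reg}(\eps x,\eps x';\mu).
\end{equation}
Here $S'$ and $S''$ are entire functions with values in the bounded operators on $L^2(\Sigma)$, and their Taylor coefficients in $\eps$ are polynomials in $\mu$. The kernel $G_{\rm reg}$ is entire in $(y,y')$, and its Taylor series is
\[
W_*+\sum_{\sigma,\beta}g_{\sigma\beta}(\mu)W_{\sigma\beta},
\]
where the coefficients of $W_*$ are polynomials in $\mu$. If $n\geq3$, then at $\eps=0$ we have $S''=0$, and $S'$ is the Newtonian single layer operator. If $n=2$, then at $\eps=0$ the kernels of $S'$ and $S''$ are $-\frac1{2\pi}\log|x-x'|+\mathrm{const}$ and $-\frac1{2\pi}$. In that case $G_{\rm reg}(0,0;\mu)=g_{00}(\mu)\sim-\frac1{4\pi}\log|\mu|$ as $\mu\to-\infty$.

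\medskip
\noindent\textbf{(G2)} The functions $g_{\sigma\beta}$ are algebraically independent over $\C(\mu)$.
\medskip

The next lemma is the heart of the argument. It concerns the symmetric operator
\[
T=Q(1+SQ)^{-1},
\]
which describes how the perturbation scatters solutions of the unperturbed equation.

\begin{lem}\label{minors}
Suppose that $L$ and $\tilde L$ are isospectral for all $z>0$. There is $\eps_0>0$ such that, for $0<\eps<\eps_0$ and $-2<\mu<-1$, any separated solutions $U_1,\dots,U_k$ satisfy
\[
\det\big(\langle U_i,TU_j\rangle\big)_{i,j}=\det\big(\langle U_i,\tilde TU_j\rangle\big)_{i,j}.
\]
\end{lem}
\begin{proof}
Choose $\eps_0$ so that $(\eps^4,\eps^2\mu)\in\mathcal P$ for all complex $|\eps|<\eps_0$, $|\mu|<3$, and so that Lemma \ref{trace} applies to both operators in the stated range. Since $\Tr R^m=\Tr\tilde R^m$, that lemma gives
\begin{equation}\label{logder}
\partial_\mu^m\log(d/\tilde d)=\Psi(\eps,\mu):=(m-1)!\,\eps^{2m}\Tr(E^m-\tilde E^m).
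\end{equation}
The last trace is holomorphic on $\mathcal P$. So $\Psi$ is holomorphic in $\eps$, and its Taylor coefficients are polynomials in $\mu$.

We first remove the logarithm. Replace $\log\eps$ in \eqref{S} by an independent variable $\ell\in\C$. This turns $d$ into a holomorphic function $D(\eps,\ell,\mu)$. The operator $S''(0,\mu)$ has rank at most one, and a determinant is affine along a direction of rank one. Hence $\eps D$ is a holomorphic function of $(\eps,\eps\ell,\mu)$. A holomorphic function of $(\eps,\eps\ell)$ which vanishes for $\ell=\log\eps$ along a sequence $\eps\to0^+$ is identically zero, as its lowest homogeneous part shows. Apply this to \eqref{logder}, multiplied by $(\eps^2 d\tilde d)^m$. It follows that \eqref{logder} holds with $D,\tilde D$ in place of $d,\tilde d$, for every $\ell$.

Next expand $D=\sum_j\eps^jD_j$. By (G1), each Taylor coefficient of $SQ$ in $\eps$ is a polynomial in $\ell$, $\mu$ and finitely many $g_{\sigma\beta}$. In the constant coefficient these variables enter only through a term of rank one. So each $D_j$ is a polynomial in the same variables. The same computation, with indeterminates $\bg=(\bg_{\sigma\beta})$ in place of the $g_{\sigma\beta}(\mu)$, defines a formal series $D(\bg)=\sum_j\eps^jD_j(\ell,\mu,\bg)$.

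Fix a real $\ell$ so negative that the constant coefficient of $S$ is a nonnegative operator for $-2<\mu<-1$. By \eqref{energy} we have $Q(0,0)\geq0$, so $D_0\geq1$ there, and likewise $\tilde D_0\geq1$. We can therefore write
\[
\log(D/\tilde D)=\log(D_0/\tilde D_0)+\sum_{j\geq1}\eps^jq_j ,
\]
with each $q_j$ a rational function of $(\mu,\bg)$. By \eqref{logder}, every coefficient of this series becomes a polynomial in $\mu$ when we substitute $\bg=g(\mu)$. By (G2), $q_j$ is then independent of $\bg$.

The same is true of $D_0/\tilde D_0$. For $n\geq3$ it is a constant. For $n=2$ it is a ratio of nonzero affine functions of $g_{00}(\mu)$, and it equals the exponential of a real polynomial in $\mu$. Since $g_{00}$ grows logarithmically as $\mu\to-\infty$, that polynomial is constant, and so is the ratio.

Thus $D(\bg)/\tilde D(\bg)$ does not depend on $\bg$. In other words, for all $\bg$ and $\bg'$,
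\begin{equation}\label{cross}
D(\bg')\,\tilde D(\bg)=\tilde D(\bg')\,D(\bg).
\end{equation}
The coefficients in \eqref{cross} are polynomials in $\ell$, so the identity holds for every $\ell$.

Now let $U_i=U_{\sigma^i,a^i}$, choose $c_1,\dots,c_k\in\C$, and take
\[
\bg=g(\mu),\qquad \bg'_{\sigma\beta}=g_{\sigma\beta}(\mu)+\sum_{i:\ \sigma^i=\sigma}c_i\,(a^i)^\beta .
\]
By \eqref{W}, passing from $\bg$ to $\bg'$ adds $\eps^{n-2}\sum_ic_i\,U_i\otimes U_i$ to $S$. This term is entire in $\eps$. So all four series in \eqref{cross} converge for $|\eps|<\eps_0$ and every $\ell$, and we may put $\ell=\log\eps$. Then
\[
D(\bg')=d\cdot\det\big(\delta_{ij}+\eps^{n-2}c_i\langle U_i,TU_j\rangle\big),
\]
and similarly with tildes. Divide \eqref{cross} by $d\tilde d$ and compare the coefficients of $c_1\cdots c_k$.
\end{proof}

\begin{lem}\label{signs}
If $L$ and $\tilde L$ are isospectral for all $z>0$, then \eqref{key} holds for some $s$.
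\end{lem}
\begin{proof}
We first recall why two real symmetric matrices $A,\tilde A$ with the same principal minors are conjugate by a diagonal matrix of signs. The minors of sizes one and two give $\tilde A_{ii}=A_{ii}$ and $\tilde A_{ij}=\pm A_{ij}$. Attach this sign to each edge of the graph of nonzero off-diagonal entries. It is enough to show that the product of the signs along every cycle is $1$. A shortest cycle with product $-1$ would have no chord. The two minors on its vertices would then differ by $\pm4$ times the product of its entries, which is not zero.

Fix $\eps,\mu$ as in Lemma \ref{minors}, and consider the real analytic functions
\[
M_{\sigma\sigma'}(a,a')=\langle U_{\sigma,a},TU_{\sigma',a'}\rangle,\qquad a,a'\in\mathcal H_\mu .
\]
The minors of sizes one and two give $\tilde M_{\sigma\sigma'}^2=M_{\sigma\sigma'}^2$. So $\tilde M_{\sigma\sigma'}=s_{\sigma\sigma'}M_{\sigma\sigma'}$ with constant signs. Write $\sigma\sim\sigma'$ if $M_{\sigma\sigma'}\not\equiv0$. Choose $a^1,a^2,a^3\in\mathcal H_\mu$ such that $M_{\sigma\sigma'}(a^j,a^k)\neq0$ whenever $\sigma\sim\sigma'$ and $j\neq k$. The fact just recalled, applied to the solutions $U_{\sigma,a^j}$, gives signs $s(\sigma,j)$ with
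\[
s_{\sigma\sigma'}=s(\sigma,j)\,s(\sigma',k)\qquad\text{for }\sigma\sim\sigma',\ j\neq k .
\]
If $\sigma\sim\sigma'$, taking $k=3$ shows that $s(\sigma,1)=s(\sigma,2)$. Taking $(j,k)=(2,1)$ then gives $s_{\sigma\sigma'}=s_\sigma s_{\sigma'}$, where $s_\sigma=s(\sigma,1)$. Hence $\tilde T$ and $J_sTJ_s$ have the same matrix elements between separated solutions.

The separated solutions span a dense subspace of $L^2(\Sigma)$. Indeed, let $f$ be orthogonal to all of them, and put $w=R_0(f\,d\Sigma)$. Let $\phi(x_1,\dots,x_{n-1})$ be a product of eigenfunctions of the first $n-1$ one-dimensional oscillators in $L_0$, with total eigenvalue $\kappa$. For $x_n$ larger than the radius of $B$, the one-dimensional Green function gives
\[
\int w\,\phi\,dx_1\cdots dx_{n-1}=\psi_+(x_n)\,\langle f,\phi\,\psi_-\rangle .
\]
Here $\psi_\pm$ are suitably normalized solutions for the last oscillator at energy $\lambda-\kappa$, decaying at $\pm\infty$. The right side is zero, because $\phi\,\psi_-$ is a combination of two separated solutions. So $w$ vanishes on a half-space. Being real analytic outside $\overline B$, it vanishes there. Its trace $Sf$ is therefore zero, and $f=0$.

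We conclude that $\tilde T=J_sTJ_s$. Since $Q=T(1-ST)^{-1}$ and $J_s$ commutes with $S$, we get $\tilde Q=J_sQJ_s$ at the point $(\eps^4,\eps^2\mu)$. These points fill an open subset of $\R^2$, and there are finitely many choices of $s$. By Baire's theorem one choice works on a smaller open set, and by holomorphy it works on all of $\mathcal P$.
\end{proof}

In dimension one (G2) is false, since the two functions $g_\sigma$ have constant product. The following direct argument replaces it.

\begin{lem}\label{oneD}
Let $v,\tilde v$ be real, bounded and compactly supported on $\R$. If $-\frac{d^2}{dx^2}+x^2+v$ and $-\frac{d^2}{dx^2}+x^2+\tilde v$ have the same spectrum, then $\tilde v(x)=v(x)$ or $\tilde v(x)=v(-x)$ almost everywhere.
\end{lem}
\begin{proof}
Let both supports lie in $(-r,r)$. The entries $m_{ij}(\lambda)$ of the transfer matrix from $-r$ to $r$ are entire of order $1/2$. Let $\psi(\lambda)$ and $\psi'(\lambda)$ be the value and $x$-derivative at $x=r$ of the Weber function which decays at $+\infty$. They are entire of order at most one \cite[\S6]{et}. The eigenvalues are the zeros, all simple, of the Wronskian
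\[
w=m_{21}\psi^2-(m_{11}+m_{22})\psi\psi'+m_{12}\psi'^2 .
\]
By Hadamard's theorem $w/\tilde w=e^{a\lambda+b}$. As $\lambda=-\kappa^2\to-\infty$, both Wronskians are asymptotic to $2\kappa e^{2r\kappa}\psi^2$. So $w=\tilde w$.

The zeros of $\psi$ are the Dirichlet eigenvalues of the oscillator on $(r,\infty)$. Their counting function grows linearly, which is too fast for a nonzero entire function of order $1/2$. At these zeros $\psi'\neq0$, so $w=\tilde w$ forces $m_{12}=\tilde m_{12}$ there, and hence everywhere. Cancel these terms and divide by $\psi$. The same argument shows that the two matrices have the same trace, and then $m_{21}=\tilde m_{21}$.

Both determinants equal $1$, so $\tilde m_{11}\equiv m_{11}$ or $\tilde m_{11}\equiv m_{22}$. Reflecting $v$ exchanges $m_{11}$ and $m_{22}$ and preserves $m_{12}$. Finally, the zeros of $m_{11}$ and $m_{12}$ are the Neumann--Dirichlet and Dirichlet spectra on $[-r,r]$, and these determine the potential there by Borg's theorem \cite{borg}.
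\end{proof}

\section{The Green function of a nonresonant oscillator}\label{Green}
In this section we prove (G1) and (G2). The symbol $\fp$ denotes Hadamard's finite part. That is, we omit an interval of length $\delta'$ at a singular endpoint and keep the constant term of the expansion in powers of $\delta'$ and $\log\delta'$.

For $\operatorname{Re}\mu<\sum\omega_i$ we have $G=\int_0^\infty e^{\mu t}K\,dt$, where $K$ is Mehler's kernel
\[
K(t;y,y')=\prod_{i=1}^n\Big(\frac{\omega_i}{2\pi\sinh2\omega_it}\Big)^{1/2}
\exp\Big(-\frac{\omega_i\big((y_i^2+y_i'^2)\cosh2\omega_it-2y_iy_i'\big)}{2\sinh2\omega_it}\Big).
\]
Let $k_{i,0}(t)$ and $k_{i,1}(t)$ be the coefficients of $1$ and $y_iy_i'$ in the $i$-th factor. Then $k_{i,\sigma_i}$ is a positive multiple of $(\sinh2\omega_it)^{-1/2-\sigma_i}$. For a polynomial $p(a_1,\dots,a_n)$, put
\[
\phi_\sigma[p](t)=p(-\partial_{t_1},\dots,-\partial_{t_n})\prod_{i=1}^nk_{i,\sigma_i}(t_i)\Big|_{t_1=\dots=t_n=t}.
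\]
We define
\begin{equation}\label{g}
g_{\sigma\beta}(\mu)=\fp\int_0^\infty e^{\mu t}\,\phi_\sigma[a^\beta](t)\,dt,\qquad\sigma\in\{0,1\}^n,\quad\beta\in\N^{n-1}.
\end{equation}

\begin{proof}[Proof of (G1)]
Put $r=|y-y'|^2/4$. For small $t$, Mehler's formula gives
\[
e^{\mu t}K=t^{-n/2}e^{-r/t}\sum_{l\geq0}A_l(y,y';\mu)\,t^l,\qquad A_0=(4\pi)^{-n/2}.
\]
The $A_l$ are entire in $(y,y')$ and polynomial in $\mu$. For some $\delta>0$ they are $O((2\delta)^{-l})$, locally uniformly on $\C^{2n+1}$. With $k=l+1-n/2$, the series for the incomplete Gamma function \cite[8.4.15, 8.7.3]{dlmf} gives
\[
\int_0^\delta t^{k-1}e^{-r/t}\,dt=F_k(r)+\sum_{j\geq0}\frac{(-r)^j}{j!}\,\fp\int_0^\delta t^{k-j-1}\,dt,
\]
where
\[
F_k(r)=\Gamma(-k)\,r^k\quad(k\notin\N),\qquad
F_k(r)=\frac{(-r)^k}{k!}\Big(\frac{\Gamma'(k+1)}{\Gamma(k+1)}-\log r\Big)\quad(k\in\N).
\]
Define $G_{\rm sing}=\sum_lA_lF_{l+1-n/2}(r)$ and $G_{\rm reg}=G-G_{\rm sing}$. We have
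\[
\eps^{n-2}F_k(\eps^2r)=\eps^{2l}\Big(F_k(r)-2\,\frac{(-r)^k}{k!}\log\eps\Big),
\]
where the last term is present only for $k\in\N$. The coefficients of $F_k$ decay factorially, and the kernels $|x-x'|^{2-n}$ and $\log|x-x'|$ are integrable on $\Sigma$. So $\eps^{n-2}G_{\rm sing}(\eps x,\eps x';\mu)$ has the form $S'+S''\log\eps$ asserted in (G1). The term $l=0$ gives the values at $\eps=0$.

The remainder $G_{\rm reg}$ is the sum of $\int_\delta^\infty e^{\mu t}K\,dt$ and a double series in $l$ and $j$. Both converge locally uniformly for complex $(y,y')$. So $G_{\rm reg}$ is entire, and each of its Taylor coefficients is the finite part of the integral of the corresponding Taylor coefficient of $e^{\mu t}K$.

Every eigenfunction of $H_0$ is a multiple of some $u_\sigma(\cdot\,;a)$, with $a_i$ the eigenvalues of the one-dimensional oscillators. The eigenfunction expansion of $K$ therefore shows that its coefficient of $y^\alpha y'^{\alpha'}$ is $\sum_\sigma\phi_\sigma[p_\sigma]$, where $p_\sigma(a)$ is the same coefficient of $u_\sigma(y;a)u_\sigma(y';a)$. Polynomial division gives
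\[
p_\sigma(a)=\sum_{\beta\in\N^{n-1}}p_{\sigma\beta}(\mu)\,a^\beta+(a_1+\dots+a_n-\mu)\,q(a,\mu),
\]
and by \eqref{W} the $p_{\sigma\beta}$ are the corresponding coefficients of $W_{\sigma\beta}$. The first sum contributes $\sum_\beta p_{\sigma\beta}\,g_{\sigma\beta}$ to $G_{\rm reg}$. By the Leibniz rule, the last term contributes $-\fp\int_0^\infty\partial_t(e^{\mu t}\phi_\sigma[q])\,dt$. This is the constant term of $e^{\mu t}\phi_\sigma[q]$ at $t=0$, which is a polynomial in $\mu$.

Finally $G_{\rm reg}(0,0;\mu)=g_{00}(\mu)$. For $n=2$ its behavior as $\mu\to-\infty$ follows from $K(t;0,0)\sim(4\pi t)^{-1}$.
\end{proof}

For (G2) we use the singularities of Mehler's kernel on the imaginary axis. Roughly half of them give a derivation which preserves every algebraic relation among the $g_{\sigma\beta}$. We will see that these derivations span all directions, so that no relation can exist.

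\begin{proof}[Proof of (G2)]
Fix a finite set of indices $\iota=(\sigma,\beta)$. We put $\mu=i\rho$ and $t=i\tau$, and let $\rho\to+\infty$.

\emph{Step 1: Borel summation.} Fix $0<\eta<\pi/2$. Consider the series $\psi(\tau)=\sum_{k\geq1}c_k\tau^{k/2-1}$ which converge near $0$ and continue analytically along the two rays $\arg\tau=\pm\eta$ with at most exponential growth. They are closed under convolution. The map $\psi\mapsto\hat\psi=\sum c_k\Gamma(k/2)\rho^{-k/2}$ is injective and takes convolutions to products.

Let $\mathcal A$ be the ring generated by the $\hat\psi$, $\rho$ and $\log\rho$ in the integral domain $\C((\rho^{-1/2}))[\log\rho]$. The formulas
\[
\mathcal L^\pm\hat\psi=\int_0^{\infty e^{\pm i\eta}}e^{-\rho\tau}\psi(\tau)\,d\tau,\qquad\mathcal L^\pm\rho=\rho,\qquad\mathcal L^\pm\log\rho=\log\rho
\]
define ring homomorphisms from $\mathcal A$ to the germs of functions at $\rho=+\infty$. By Watson's lemma, $\mathcal L^\pm e$ has the asymptotic expansion $e$. This is the usual Borel summation \cite{ms}.

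\emph{Step 2: the Stokes formula.} For $s>0$, the $j$-th derivative of $(\sinh t)^{-s}$ is $(\sinh t)^{-s}$ times a polynomial in $\coth t$ of exact degree $j$. Hence $\varphi_\iota(\tau)=\phi_\sigma[a^\beta](i\tau)$ is a nonzero constant times
\begin{equation}\label{varphi}
\prod_{k=1}^n(\sin2\omega_k\tau)^{-1/2}\cdot\prod_{k=1}^n(\sin2\omega_k\tau)^{-\sigma_k}\prod_{k<n}p_{k,\sigma_k,\beta_k}(\cot2\omega_k\tau),
\end{equation}
where $p_{k,\sigma_k,\beta_k}$ is a polynomial of exact degree $\beta_k$. It is holomorphic in the lower half-plane.

Let $0=\tau_0<\tau_1<\cdots$ be the nonnegative zeros of $\prod_k\sin2\omega_k\tau$. By nonresonance, each $\tau_j$ with $j\geq1$ is a zero of exactly one factor. Near such a point, $\varphi_\iota$ is $(\tau-\tau_j)^{-1/2}$ times a meromorphic function.

On each interval $(\tau_j,\tau_{j+1})$ we use the boundary values of $\varphi_\iota$ from below. We drop the index $\iota$ and define
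\[
I_j=\fp\int_{\tau_j}^{\tau_{j+1}}e^{-\rho\tau}\varphi\,d\tau,\qquad
f_j^\pm=\fp\int_{\tau_j}^{\infty e^{\pm i\eta}}e^{-\rho\tau}\varphi\,d\tau .
\]
In $f_j^\pm$ the path starts along the real axis, leaves it before $\tau_{j+1}$, and carries the analytic continuation of $\varphi$. Split off the non-integrable powers of $\tau-\tau_j$. Their transforms are the same for both paths, and are $e^{-\rho\tau_j}$ times polynomials in $\rho^{1/2}$ and $\log\rho$. It follows that
\[
f_j^\pm=e^{-\rho\tau_j}\mathcal L^\pm e_j
\]
with the same $e_j\in\mathcal A$ for both signs.

Rotating the contour in \eqref{g} shows that $g_\iota(i\rho)-if^-_{0,\iota}$ is a polynomial in $\rho$. It therefore suffices to prove that the series $e_{0,\iota}$ are algebraically independent over $\C[\rho]$.

Deform the paths so that they pass $\tau_{j+1}$ along a small half-circle. The half-circle contributes only half-integer powers of its radius, so it does not affect the finite parts. The continuations of $\varphi$ above and below $\tau_{j+1}$ differ by a sign. Thus $f_j^-=I_j+f_{j+1}^-$ and $f_j^+=I_j-f_{j+1}^+$. Eliminating $I_j$ and iterating, we obtain for every $M\geq1$
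\begin{equation}\label{stokes}
f_j^+=f_j^-+2\sum_{l=1}^{M-1}(-1)^lf^-_{j+l}+O\big(\rho^{C}e^{-\rho\tau_{j+M}}\big),\qquad C=C(j,M).
\end{equation}

\emph{Step 3: differentiating a relation.} Consider polynomials over $\C[\rho]$ in variables $X_{j,\iota}$, $j\in\N$, and give $X_{j,\iota}$ the weight $\tau_j$. The weights of monomials form a discrete subset of $[0,\infty)$, so we may also consider infinite sums of homogeneous polynomials with increasing weights. Let $\mathcal I$ be the set of those sums in which every homogeneous component vanishes at $X_{j,\iota}=e_{j,\iota}$. Let $\mathfrak S$ be the substitution
\[
X_{j,\iota}\longmapsto X_{j,\iota}+2\sum_{l\geq1}(-1)^lX_{j+l,\iota}.
\]

We claim that $\mathfrak S\mathcal I\subset\mathcal I$. It is enough to consider a homogeneous $P$, of weight $w$, with $P(e)=0$. Then $P(f^+)=e^{-\rho w}\mathcal L^+(P(e))=0$. Suppose that some component $P_{w'}$ of $\mathfrak SP$ does not vanish at $e$, and take $w'$ minimal. The components of lower weight vanish exactly at $f^-$, because $\mathcal L^-$ is a homomorphism. So \eqref{stokes} gives
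\[
0=P(f^+)=e^{-\rho w'}\mathcal L^-\big(P_{w'}(e)\big)+O(e^{-\rho w''})
\]
for some $w''>w'$. This is impossible, since $\mathcal L^-(P_{w'}(e))$ has a nonzero asymptotic expansion in powers of $\rho$ and $\log\rho$. The claim follows.

Now let $P$ involve only the variables $X_{0,\iota}$, and suppose that $P(e_0)=0$. Then $\mathfrak S^NP\in\mathcal I$ for all $N\in\N$. We have
\[
\mathfrak S^NX_{0,\iota}=\sum_{l\geq0}b_l(N)X_{l,\iota},\qquad\sum_{l\geq0}b_l(N)\theta^l=\Big(\frac{1-\theta}{1+\theta}\Big)^N .
\]
Here $b_0=1$. For $l\geq1$, $b_l$ is a polynomial with $b_l(0)=0$, and $b_l'(0)=-2/l$ when $l$ is odd. The component of $\mathfrak S^NP$ of weight $\tau_l$, evaluated at $e$, is a polynomial in $N$ which vanishes on $\N$. Its linear coefficient therefore vanishes, which gives
\begin{equation}\label{derivation}
\sum_\iota\frac{\partial P}{\partial X_{0,\iota}}(e_0)\;e_{l,\iota}=0\qquad\text{for every odd }l .
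\end{equation}

\emph{Step 4: the rank.} We show that the matrix $(e_{l,\iota})$, with rows indexed by the odd $l$, has full column rank. We only need the points $\tau_l=m\pi/(2\omega_n)$, $m\geq1$. Put $\vartheta_k=\pi\omega_k/\omega_n$ for $k<n$. Counting the zeros in $(0,\tau_l]$ gives $l=m+\sum_{k<n}\lfloor m\vartheta_k/\pi\rfloor$. So $l$ is odd exactly when
\begin{equation}\label{admissible}
(-1)^m\prod_{k<n}\sin m\vartheta_k<0 .
\end{equation}
The leading term of \eqref{varphi} at $\tau_l$ gives
\[
e_{l,\iota}=\kappa_m\,C_\iota\,\rho^{\sigma_n-1/2}\Big((-1)^{m\sigma_n}Y_\iota(m\vartheta)+O(\rho^{-1})\Big),
\]
where $\kappa_m$ and $C_\iota$ are nonzero constants and
\[
Y_\iota(\theta)=\prod_{k<n}(\sin\theta_k)^{-\sigma_k}\,p_{k,\sigma_k,\beta_k}(\cot\theta_k).
\]
It suffices to show that the numerical matrix $\big((-1)^{m\sigma_n}Y_\iota(m\vartheta)\big)$, with $m$ subject to \eqref{admissible}, has full column rank.

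Suppose that $\sum_\iota\xi_\iota(-1)^{m\sigma_n}Y_\iota(m\vartheta)=0$ for all such $m$. By nonresonance and Kronecker's theorem, the points $m\vartheta$ are dense in $(\R/2\pi\mathbb Z)^{n-1}$, for even $m$ and for odd $m$ separately. Since $n\geq2$, condition \eqref{admissible} selects a nonempty open set in each case. So both meromorphic functions $\sum_\iota\xi_\iota(\pm1)^{\sigma_n}Y_\iota$ vanish on an open set, and hence identically. The sums over $\sigma_n=0$ and over $\sigma_n=1$ therefore vanish separately.

The functions $\cot^j\theta$ and $\cot^j\theta/\sin\theta$, $j\in\N$, are linearly independent, as the first family is $\pi$-periodic and the second is antiperiodic. Thus the $Y_\iota$ with a given $\sigma_n$ are linearly independent, and every $\xi_\iota$ is zero.

\emph{Step 5: conclusion.} Suppose that there is a nonzero $P$ with $P(e_0)=0$, and choose one of least degree in the $X_{0,\iota}$. This degree is positive. By \eqref{derivation} and Step 4, every partial derivative of $P$ vanishes at $e_0$. One of these derivatives is a nonzero polynomial of lower degree, which is a contradiction.
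\end{proof}

\end{document}
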